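\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Frequentist coverage of nonparametric martingale posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard nonparametric martingale posterior is obtained by predictive resampling with the Gaussian copula recursion. We show that the frequentist coverage of its credible intervals tends to zero. Take any fixed copula correlation above $2/5$, any learning rate $a/n+O(n^{-2})$, and any true density at finite Kullback--Leibler divergence from the initial guess. The posterior is then consistent, and asymptotically Gaussian on the scale $n^{-1/2}$. Nevertheless, its credible intervals for the distribution function, the density and the quantiles miss the truth with probability tending to one. This happens even if the initial guess equals the truth, and persists after averaging over finitely many orderings of the data. Smaller correlations are covered under an additional condition. We then give a repair. If the copula bandwidth shrinks suitably, the same recursion has absolutely continuous posterior draws and satisfies a nonparametric Bernstein--von Mises theorem, with no smoothness assumption on the truth. The limiting coverage is explicit for all $a>1/2$, and is nominal exactly when $a=1$.
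\end{abstract}

\section{Introduction}

\subsection{Nonparametric martingale posteriors}
A martingale posterior (Fong et al., 2023) is specified by a rule for predicting the next observation. The rule is run through the data and then through an infinite sequence of its own simulations. The law of the limiting predictive distribution serves as the posterior. The main example in that paper is the Gaussian copula recursion of Hahn et al.\ (2018), which gives a posterior on densities without Markov chain Monte Carlo.

Do the resulting credible sets contain the truth as often as they claim? For parametric predictives, Fong and Yiu (2024) prove a Bernstein--von Mises theorem, which gives correct coverage when the update is a natural gradient step and the starting estimate is efficient. They ask whether such results extend to the general nonparametric setting. The difficulty there is the centre of the posterior. It is the output of a nonlinear stochastic approximation in infinite dimensions, and Fong et al.\ (2023, Section 6.3) leave even its rate of convergence open.

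This paper answers the coverage question for the copula recursion. With a fixed bandwidth, the posterior is consistent under a Kullback--Leibler condition alone (Theorem \ref{th:cons}). However, its centre is infinitely many posterior standard deviations from the truth in the limit, so coverage tends to zero (Theorem \ref{th:zero}). This is our main result. It holds at every truth satisfying the assumptions, however smooth. With a suitably shrinking bandwidth, a nonparametric Bernstein--von Mises theorem holds (Theorem \ref{th:bvm}).

\subsection{Related works}
Hahn et al.\ (2018) and Fong et al.\ (2023) study consistency of the copula recursion, following the supermartingale method of Martin and Tokdar (2009). They use stronger metrics than we do, but require a small learning rate, and they obtain neither rates nor coverage. Gaussian approximations to nonparametric martingale posteriors around their own centres appear in Fortini and Petrone (2020) and Fong and Yiu (2025). The latter paper treats a quantile recursion whose copula correlation tends to one, a device that we also use.

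On coverage, Frazier and Wang (2026) and Wang et al.\ (2026) show that misspecified predictives can be miscalibrated. The general Gaussian limit in the second paper rests on high-level conditions which include a root-$n$ rate. Our result concerns a consistent predictive, for which we prove that this rate fails. Closest in mechanism is Le (2026), who shows that a scalar quantile recursion has vanishing coverage if its gain is at most $1/2$. That threshold is classical in stochastic approximation (Chung, 1954; Fabian, 1968). In finite dimensions it is avoided by raising the learning rate, whereas here no value of $a$ avoids it. Our positive result extends the limit known for the discrete Bayesian bootstrap (Lo, 1987) to a recursive posterior on densities.

\section{Methodology}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density. For $\rho\in(0,1)$, call $\sigma=(1-\rho^2)^{1/2}$ the bandwidth, and define
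\[
H_\rho(u,v)=\Phi\left\{\frac{\Phi^{-1}(u)-\rho\,\Phi^{-1}(v)}{\sigma}\right\},\qquad c_\rho(u,v)=\partial_uH_\rho(u,v).
\]
Thus $c_\rho$ is the Gaussian copula density. We use the same symbol for a law and its distribution function. Given an initial guess $P_0$ and correlations $\rho_n$ with bandwidths $\sigma_n$, the copula recursion is
\begin{equation}\label{eq:rec}
P_n(y)=(1-\alpha_n)P_{n-1}(y)+\alpha_nH_{\rho_n}\{P_{n-1}(y),P_{n-1}(Y_n)\}.
\end{equation}
The densities satisfy $p_n(y)=p_{n-1}(y)[1-\alpha_n+\alpha_nc_{\rho_n}\{P_{n-1}(y),P_{n-1}(Y_n)\}]$.

\begin{assumption}\label{as:rate}
The initial density $p_0$ is positive on $\R$. The learning rates satisfy $\alpha_n\in(0,1)$ and $\alpha_n=a/n+O(n^{-2})$ for some $a>0$.
\end{assumption}

This assumption is in force throughout. The experiments of Hahn et al.\ (2018) use $\alpha_n=1/(n+1)$ and $\rho_n=0.95$. Fong et al.\ (2023) use $\alpha_n=(2-1/n)/(n+1)$, so that $a=2$.

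Predictive resampling continues (\ref{eq:rec}) beyond time $n$, drawing each new point from the current predictive. The probability integral transforms $V_{n+1},V_{n+2},\ldots$ of these points are independent and uniform. The predictive at time $N\ge n$ is therefore $\Psi_{nN}\circ P_n$, where $\Psi_{nn}(u)=u$ and
\[
\Psi_{nN}(u)=(1-\alpha_N)\Psi_{n,N-1}(u)+\alpha_NH_{\rho_N}\{\Psi_{n,N-1}(u),V_N\}.
\]
For each $u\in(0,1)$, both $\Psi_{nN}(u)$ and its derivative $\psi_{nN}(u)$ are nonnegative martingales. Denote their limits by $\Psi_{n\infty}(u)$ and $\psi_{n\infty}(u)$. The martingale posterior $\Pi_n$ is the law, given $Y_{1:n}$, of
\[
P_{n\infty}=\Psi_{n\infty}\circ P_n,\qquad p_{n\infty}=(\psi_{n\infty}\circ P_n)\,p_n .
\]

The observations $Y_1,Y_2,\ldots$ are independent draws from a law $P^*$ with density $p^*$. We write $U_k=P^*(Y_k)$, $\F_k=\sigma(Y_{1:k})$ and
\[
t(y)=\min\{P^*(y),1-P^*(y)\},\qquad \Y=\{y:t(y)>0\}.
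\]
The symbol $\Rightarrow$ denotes weak convergence with respect to the supremum norm.

\section{Posterior asymptotics}

\subsection{Functional central limit theorem}
The law of $\Psi_{n\infty}$ does not involve the data, so the shape of the posterior is easy to find. Let $C_\rho$ be the Gaussian copula distribution function, with $C_1(u,v)=\min(u,v)$. Let $\mathbb G_\rho$ be the centred Gaussian process with covariance $C_{\rho^2}(u,v)-uv$. Then $\mathbb B=\mathbb G_1$ is the Brownian bridge.

\begin{proposition}\label{pr:shape}
Suppose $\rho_N\to\rho\in(0,1]$ and $\inf_NN^\kappa\sigma_N>0$ for some $\kappa<1$. Then $P_{n\infty}$ almost surely has density $p_{n\infty}$, and for each $\vartheta\in(0,1)$,
\begin{equation}\label{eq:L1}
E\left(\|p_{n\infty}-p_n\|_1^2\mid Y_{1:n}\right)\le \frac{2}{\vartheta(1-\vartheta)^{1/2}}\sum_{N>n}\alpha_N(\alpha_N/\sigma_N)^\vartheta .
\end{equation}
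Moreover, $n^{1/2}(\Psi_{n\infty}-\mathrm{id})\Rightarrow a\,\mathbb G_\rho$, and the limit has continuous paths.
\end{proposition}

The proof is in Appendix \ref{app:shape}. For earlier results on absolute continuity, see Fong et al.\ (2023, Theorem 5) and Garelli et al.\ (2024). The Gaussian limit is the analogue of that in Fong and Yiu (2025).

\subsection{Posterior consistency}
Until Section \ref{sec:bvm} we study the usual algorithm, in which the bandwidth is fixed.

\begin{assumption}\label{as:KL}
The correlation $\rho_n=\rho\in(0,1)$ is constant, and $\KL(p^*,p_0)=\int\log(p^*/p_0)\,dP^*<\infty$.
\end{assumption}

\begin{theorem}\label{th:cons}
Under Assumption \ref{as:KL}, $\|P_n-P^*\|_\infty\to0$ almost surely. Consequently, for almost every data sequence, $n^{1/2}(P_{n\infty}-P_n)\Rightarrow a\,\mathbb G_\rho\circ P^*$ under $\Pi_n$, and $\Pi_n(\|P_{n\infty}-P^*\|_\infty>\epsilon)\to0$ for all $\epsilon>0$.
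\end{theorem}

The obstacle is that $c_\rho$ is unbounded. We overcome it with the following lemma, which says that the recursion thickens its own tails whenever they are much too light. Both results are proved in Appendix \ref{app:cons}. Put $g=\rho/(1+\rho)$.

\begin{lemma}\label{lem:tail}
Under Assumption \ref{as:KL}, there is a constant $A$ such that for each $\eta\in(0,1)$, almost surely for all large $m$,
\[
\exp\left[g\,\Phi^{-1}\{P_m(y)\}^2\right]\le A/t(y)\qquad\text{whenever }t(y)\ge m^{\eta-1}.
\]
\end{lemma}

\subsection{Rate of convergence}
A single point at which the truth is not analytic already forces a logarithmic rate.

\begin{proposition}\label{pr:slow}
Under Assumption \ref{as:KL}, suppose $P^*\circ P_0^{-1}$ is not real analytic at $P_0(y_0)$ for some $y_0\in\Y$. Then $\sum_nn^{-1}\|P_n-P^*\|_\infty=\infty$ almost surely. In particular, $\limsup_n(\log n)^{1+\epsilon}\|P_n-P^*\|_\infty=\infty$ almost surely for every $\epsilon>0$.
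\end{proposition}

The proof is in Appendix \ref{app:slow}. The result applies, for instance, to Laplace data with a normal initial guess. One might hope that coverage is still correct for very regular truths. The next section rules this out.

\section{Failure of the Bernstein--von Mises theorem}

\subsection{Frequentist coverage}
We need one more condition, which controls the effect of the most extreme observations.

\begin{assumption}\label{as:ext}
Either $\rho>2/5$, or else $a\le2$ and $p^*/p_0$ is bounded.
\end{assumption}

A \emph{local linear functional} is a map $\theta(P)=\int P(y)\,\nu(dy)$, where $\nu$ is a finite signed measure with compact support in $\Y$ and $y\mapsto\nu([y,\infty))$ is not $P^*$-almost surely constant. Examples are values of the distribution function, probabilities of intervals and truncated moments.

Since $P_n$ depends on the order of the data, it is common to average it over $M$ independent uniformly random orderings before resampling. We allow any fixed $M\ge1$.

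\begin{theorem}\label{th:zero}
Let Assumptions \ref{as:KL} and \ref{as:ext} hold, and let $P_n$ be given by (\ref{eq:rec}) or by its average over $M$ random orderings.
\begin{enumerate}
\item[(i)] For every local linear functional $\theta$, every $y\in\Y$ and every $x>0$,
\[
n^{1/2}|\theta(P_n)-\theta(P^*)|\to\infty,\qquad n^{1/2}|\log p_n(y)-\log x|\to\infty
\]
in probability.
\item[(ii)] Let $\theta$ be a local linear functional, a quantile at a level in $(0,1)$, or the density at a point of $\Y$. Write $\theta^*$ for its true value and $\theta_{n\infty}$ for a posterior draw. Then
\[
\min\left\{\Pi_n(\theta_{n\infty}\le\theta^*),\ \Pi_n(\theta_{n\infty}\ge\theta^*)\right\}\to0
\]
in probability. Hence the interval between posterior quantiles at any two fixed levels in $(0,1)$ has coverage tending to zero.
\end{enumerate}
\end{theorem}

By part (i), coverage also vanishes for supremum norm credible bands centred at $P_n$, and for intervals built from the Gaussian limit in Theorem \ref{th:cons}. Inflating these sets by a constant factor does not help.

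\begin{example}
Take a normal initial guess and $\rho=0.95$. Then Theorem \ref{th:zero} applies to every bounded density with finite variance, for all $a>0$.
\end{example}

\begin{example}
Take $p_0=p^*$, with either of the learning rates quoted in Section 2. Then Theorem \ref{th:zero} applies for all $\rho\in(0,1)$. The failure therefore cannot be blamed on a poor initial guess.
\end{example}

\subsection{Centring and asymptotic variance}
Let $h_i(u)$ be the $i$th orthonormal Hermite polynomial evaluated at $\Phi^{-1}(u)$, and let $e_i(u)=\int_0^uh_i$. Mehler's formula gives
\begin{equation}\label{eq:mehler}
c_\rho(u,v)-1=\sum_{i\ge1}\rho^ih_i(u)h_i(v),\qquad H_\rho(u,v)-u=\sum_{i\ge1}\rho^ie_i(u)h_i(v).
\end{equation}
If (\ref{eq:rec}) is formally linearized at $P^*$, the $i$th coefficient of the error follows
\begin{equation}\label{eq:X}
X_{ik}=(1-\alpha_k\rho^i)X_{i,k-1}+\alpha_k\rho^ih_i(U_k).
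\end{equation}
This is a scalar stochastic approximation with gain $a_i=a\rho^i$. Its posterior variance is about $a_i^2/n$. Its sampling variance is about $a_i^2/\{(2a_i-1)n\}$ if $a_i>1/2$, and is of larger order otherwise. The natural gradient of Fong and Yiu (2024) sets every gain to one, which is where the two variances agree. Here all but finitely many gains are below $1/2$.

This calculation is only a guide. By Proposition \ref{pr:slow}, the error $P_n-P^*$ can be of logarithmic size, so the neglected terms need not be small compared with $n^{-1/2}$. We instead linearize around the noise-free evolution of $P_m$, where $m$ is a fixed fraction of $n$.

\begin{proposition}\label{pr:lin}
Let Assumptions \ref{as:KL} and \ref{as:ext} hold. Fix $R>1$, put $m=\lfloor n/R\rfloor$, and run (\ref{eq:X}) from $X_{im}=0$. There are $\F_m$-measurable functions $G_n$ and $\widetilde G_n$ such that, for $y\in\Y$ and $u=P^*(y)$,
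\begin{align*}
P_n(y)&=G_n(y)+\sum_{i\ge1}e_i(u)X_{in}+o_P(n^{-1/2}),\\
\log p_n(y)&=\widetilde G_n(y)+\sum_{i\ge1}h_i(u)X_{in}+o_P(n^{-1/2}).
\end{align*}
The first expansion remains valid after integration against a finite signed measure with compact support in $\Y$.
\end{proposition}

This is the main technical step, and it is proved in Appendix \ref{app:lin}. The derivatives of the update blow up in the tails. We find a weighted $L_1$ distance in which the expanding terms are offset by contracting ones, given precisely the bound of Lemma \ref{lem:tail}.

\begin{proof}[Proof of Theorem \ref{th:zero}]
\emph{Step 1: expansion.} Consider a single ordering, and let $Q_n$ be either $\theta(P_n)$ for a local linear functional, or $\log p_n(y)$. Fix $R\ge16$. By Proposition \ref{pr:lin}, $Q_n$ is the sum of an $\F_m$-measurable term, a term $o_P(n^{-1/2})$, and $W_n=\sum_i\ell_iX_{in}$.

Infinitely many of the coefficients $\ell_i$ are nonzero. In the first case, $\ell_i=E\{\nu([Y_1,\infty))h_i(U_1)\}$, and a bounded nonconstant function of a normal variable is not a polynomial. In the second case, $\ell_i=h_i(u)$, and consecutive Hermite polynomials have no common zero. Fix an index $i$, not depending on $R$, with $\ell_i\neq0$ and $a_i<1/2$.

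Let $\mathcal T$ be the Markov operator with kernel $c_\rho$. The function $f=\sum_l\ell_l\rho^lh_l$ is bounded, by (\ref{eq:mehler}). Solving (\ref{eq:X}) gives
\[
W_n=\sum_{k=m+1}^nf_k(U_k),\qquad f_k=\alpha_k\prod_{j=k+1}^n(\mathrm{Id}-\alpha_j\mathcal T)f .
\]
Each $f_k$ has mean zero, and $\max_k\|f_k\|_\infty=O(1/n)$. The coefficient of $h_i$ in $f_k$ is $\ell_iw_k$, where $w_k=\{1+o(1)\}a_in^{-1}(k/n)^{a_i-1}$ uniformly in $m<k\le n$.

\emph{Step 2: anti-concentration.} Let $\mathcal G$ be generated by $Y_{1:m}$, the unordered set $\{Y_{m+1},\ldots,Y_n\}$, and the outputs of the other $M-1$ orderings. Given $\mathcal G$, the order of $Y_{m+1:n}$ is uniform. Let $\pi$ be an independent uniform permutation of $\{m+1,\ldots,n\}$, and put $W_n'=\sum_kf_{\pi(k)}(U_k)$. Given $\mathcal G$, the variables $W_n$ and $W_n'$ are independent with the same law. By Jensen's inequality, for any $\mathcal G$-measurable $x_n$ and any $B>0$,
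\begin{equation}\label{eq:sym}
\pr\left(|W_n-x_n|\le Bn^{-1/2}\right)^2\le\pr\left(|W_n-W_n'|\le2Bn^{-1/2}\right).
\end{equation}

The proportion of $k\in(m,2m]$ with $\pi(k)>8m$ tends in probability to $(R-8)/(R-1)>1/2$. For these $k$ and large $n$, we have $w_{\pi(k)}\le w_k/2$. Hence, with probability tending to one,
\[
\mathrm{var}(W_n-W_n'\mid\pi)\ge\ell_i^2\sum_k(w_k-w_{\pi(k)})^2\ge C^{-1}n^{-1}R^{1-2a_i},
\]
where $C$ does not depend on $R$. Given $\pi$, the difference $W_n-W_n'$ is a sum of independent centred terms of size $O(1/n)$. By the Berry--Esseen theorem, the upper limit of the right side of (\ref{eq:sym}) is at most $2BC^{1/2}R^{a_i-1/2}$. Since $Q_n$ does not depend on $R$, we may let $R\to\infty$. This shows that
\begin{equation}\label{eq:anti}
\pr(Q_n\in J_n)\to0
\end{equation}
for any intervals $J_n$ of length $O(n^{-1/2})$ which are determined by the outputs of the other orderings.

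\emph{Step 3: proof of (i).} For $M=1$, and for linear functionals with any $M$, part (i) follows at once from (\ref{eq:anti}). Suppose the average of the $M$ densities at $y$ is within $O(n^{-1/2})$ of $x$. For large $n$, one of them is then at least $x/2$. Its logarithm lies in an interval of length $O(n^{-1/2})$ determined by the others. A union bound and (\ref{eq:anti}) complete the proof of (i).

\emph{Step 4: proof of (ii).} Proposition \ref{pr:shape} shows that $n^{1/2}\|P_{n\infty}-P_n\|_\infty$ is tight under $\Pi_n$. With (i), this proves (ii) for local linear functionals. For a quantile at level $\tau$, the event $\theta_{n\infty}\le\theta^*$ implies $P_{n\infty}(\theta^*)\ge\tau$. By continuity, $\theta_{n\infty}\ge\theta^*$ implies $P_{n\infty}(\theta^*)\le\tau$. So this case reduces to the previous one.

For the density, $P_n(y)\to P^*(y)\in(0,1)$ in probability. By Doob's inequality, the martingale $\Psi_{nN}\{P_n(y)\}$ stays in a fixed compact subinterval of $(0,1)$ with probability tending to one. On that subinterval, $c_\rho$ is bounded uniformly in its second argument. Up to the exit time, $\log\psi_{nN}\{P_n(y)\}$ is therefore a centred martingale of variance $O(1/n)$ plus a term $O(1/n)$. Thus $n^{1/2}\log\{p_{n\infty}(y)/p_n(y)\}$ is bounded in probability. If $p^*(y)>0$, apply (i) with $x=p^*(y)$. If $p^*(y)=0$, the same bound gives $\Pi_n\{p_{n\infty}(y)=0\}\to0$.
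\end{proof}

\section{Bernstein--von Mises theorem for shrinking bandwidths}\label{sec:bvm}
The gains $a\rho^i$ suggest taking $a=1$ and letting the correlation tend to one. The next theorem confirms this. The same rule is applied to observed and imputed data, so the procedure remains recursive and coherent. Let $\mathbb F_n$ be the empirical distribution function. Let $z_\beta$ and $k_\beta$ be the upper $\beta$ quantiles of $|\mathcal N(0,1)|$ and $\|\mathbb B\|_\infty$.

\begin{theorem}\label{th:bvm}
Suppose $a>1/2$, $\sigma_n\asymp n^{-\kappa}$ for some $\kappa\in(1/2,1)$, and $\int(p^*/p_0)^\epsilon\,dP^*<\infty$ for some $\epsilon>0$. Then posterior draws are absolutely continuous, and the following hold.
\begin{enumerate}
\item[(i)] We have $n^{1/2}(P_n-P^*)\Rightarrow a(2a-1)^{-1/2}\,\mathbb B\circ P^*$. For almost every data sequence, $n^{1/2}(P_{n\infty}-P_n)\Rightarrow a\,\mathbb B\circ P^*$ under $\Pi_n$.
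\item[(ii)] At credible level $1-\beta$, the equal-tailed interval for $P^*(y)$, $y\in\Y$, and the supremum norm band centred at $P_n$ have limiting coverages
\[
2\Phi\{(2a-1)^{1/2}z_\beta\}-1,\qquad \pr\{\|\mathbb B\|_\infty\le(2a-1)^{1/2}k_\beta\},
\]
respectively. Each equals $1-\beta$ if and only if $a=1$.
\item[(iii)] If $a=1$, then for almost every data sequence, $n^{1/2}\|P_n-\mathbb F_n\|_\infty\to0$ and
\[
n^{1/2}(P_{n\infty}-\mathbb F_n)\Rightarrow\mathbb B\circ P^*\quad\text{under }\Pi_n .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:bvm}. Its key step is that $P_n$ eventually gives mass much larger than $\sigma_n$ to every interval of true mass $n^{-\kappa'}$, where $1/2<\kappa'<\kappa$. Each update is then sharply localized around the new observation.

By the delta method, part (iii) transfers to Hadamard differentiable functionals. Part (ii) shows that the learning rate matters even after the bandwidth is corrected. With the customary $a=2$, a $95\%$ interval has limiting coverage about $99.93\%$.

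\section{Extensions}

\subsection{Multivariate data}
The multivariate update of Fong et al.\ (2023) replaces $c_\rho$ by a product of copula densities, evaluated at successive conditional distribution functions. Integrating out the coordinates from last to second shows that the first marginal follows (\ref{eq:rec}) exactly. Theorem \ref{th:zero} therefore applies to that marginal whenever it satisfies the assumptions. In particular, bands of radius $O_P(n^{-1/2})$ around the joint predictive distribution function have vanishing coverage in every dimension.

\subsection{Other initial estimates}
As in the parametric case, one can give up coherence and start resampling from another estimate $P_n$ with density $p_n$. Suppose $\|P_n-\mathbb F_n\|_\infty=o_P(n^{-1/2})$ and $\|p_n-p^*\|_1=O_P(n^{-r})$ for some $r\in(0,1/2)$. Take $a=1$ and $\sigma_N\asymp1/\log N$. Proposition \ref{pr:shape} then gives the conclusion of Theorem \ref{th:bvm}(iii) in probability. Taking $\vartheta>2r$ in (\ref{eq:L1}) shows that the posterior also contracts in $L_1$ at rate $n^{-r}$. The resampling scheme does not depend on $r$.

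\section{Discussion}
The usual copula martingale posterior is coherent, consistent and asymptotically Gaussian, yet its coverage tends to zero. Its predictive rule learns fine features of the distribution more slowly than its uncertainty shrinks. A shrinking bandwidth with $a=1$ removes this mismatch, playing the role that the inverse Fisher information plays in the parametric theory.

Theorem \ref{th:zero} is a limit statement and gives no rate for the loss of coverage. For $a=1$ and $\rho=0.95$, the first gain below $1/2$ has index $14$, so the loss may be slow. Our results do not cover bandwidths chosen from the data, or the fully recursive scheme with $0<\kappa\le1/2$, where the smoothness of $p^*$ should matter. We also do not know whether Assumption \ref{as:ext} can be dropped.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Chung, K. L. (1954). On a stochastic approximation method. \emph{Ann. Math. Statist.} 25, 463--483.

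Dobrushin, R. L. (1979). Vlasov equations. \emph{Funct. Anal. Appl.} 13, 115--123.

Fabian, V. (1968). On asymptotic normality in stochastic approximation. \emph{Ann. Math. Statist.} 39, 1327--1332.

Fong, E., Holmes, C. and Walker, S. G. (2023). Martingale posterior distributions. \emph{J. R. Statist. Soc. B} 85, 1357--1391.

Fong, E. and Yiu, A. (2024). Asymptotics for parametric martingale posteriors. arXiv:2410.17692.

Fong, E. and Yiu, A. (2025). Bayesian quantile estimation and regression with martingale posteriors. \emph{J. R. Statist. Soc. B}.

Fortini, S. and Petrone, S. (2020). Quasi-Bayes properties of a procedure for sequential learning in mixture models. \emph{J. R. Statist. Soc. B} 82, 1087--1114.

Frazier, D. T. and Wang, H. (2026). Concentration and calibration in predictive Bayesian inference. arXiv:2605.00455.

Garelli, S., Leisen, F., Pratelli, L. and Rigo, P. (2024). Asymptotics of predictive distributions driven by sample means and variances. arXiv:2403.16828.

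Hahn, P. R., Martin, R. and Walker, S. G. (2018). On recursive Bayesian predictive distributions. \emph{J. Amer. Statist. Assoc.} 113, 1085--1093.

Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Le, N. A. (2026). Finite-horizon quantile martingale posteriors: raw-urn laws and matrix-gain regression. arXiv:2607.19839.

Lo, A. Y. (1987). A large sample study of the Bayesian bootstrap. \emph{Ann. Statist.} 15, 360--375.

Martin, R. and Tokdar, S. T. (2009). Asymptotic properties of predictive recursion: robustness and rate of convergence. \emph{Electron. J. Statist.} 3, 1455--1472.

Robbins, H. and Siegmund, D. (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, 233--257. Academic Press.

Shorack, G. R. and Wellner, J. A. (1986). \emph{Empirical Processes with Applications to Statistics}. Wiley.

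Wang, H., Fong, E. and Frazier, D. T. (2026). Bagged martingale posteriors: calibrated uncertainty quantification for predictive resampling. arXiv:2609.30622.
\par}

\appendix

\section{Prerequisites}
We write $\lesssim$ for inequality up to a constant, and $C$ for a constant that may change between lines. The subscript $\rho$ is dropped when it is fixed. We use four standard results.
\begin{enumerate}
\item[(P1)] Let $Q_k,D_k,r_k$ be nonnegative and adapted, with $E(Q_{k+1}\mid\F_k)\le Q_k-D_k+r_k$ and $\sum r_k<\infty$ almost surely. Then $\sum D_k<\infty$ almost surely (Robbins and Siegmund, 1971).
\item[(P2)] Martingale differences $\xi_k$ with conditional variances $v_k$ satisfy $E(\sum\xi_k)^4\lesssim E(\sum v_k)^2+\sum E\xi_k^4$ (Hall and Heyde, 1980, Theorem 2.12).
\item[(P3)] In an array of martingale differences, suppose the entries of row $n$ are bounded by a constant tending to zero, and their conditional variances have a sum tending in probability to a constant $v$. Then the row sums tend in law to $\mathcal N(0,v)$ (Hall and Heyde, 1980, Chapter 3).
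\item[(P4)] If constants $w_{nk}$ satisfy $\max_kw_{nk}^2/\sum_kw_{nk}^2\to0$, then $(\sum_kw_{nk}^2)^{-1/2}\sum_kw_{nk}\{\one(U_k\le u)-u\}\Rightarrow\mathbb B(u)$ as processes in $u$ (Shorack and Wellner, 1986, Section 3.3).
\end{enumerate}

The Mills ratio $\mathcal M(z)=\Phi(-z)/\phi(z)$ is decreasing. For $z\ge0$ it satisfies $\mathcal M(z)\asymp1/(1+z)$ and $z\mathcal M(z)\le1$, and $z\mathcal M(z)\to1$ as $z\to\infty$. Its monotonicity implies that, for $L\ge1$,
\begin{equation}\label{eq:shift}
\Phi(-|z'|)\ge\Phi(-|z|)/L\quad\Longrightarrow\quad z'^2\le z^2+2\log L .
\end{equation}
Finally, $P_k\ge(1-\alpha_k)P_{k-1}$ as measures, and $\prod_{j=k+1}^n(1-\alpha_j)=(k/n)^a\exp\{O(1/k)\}$.

\section{Proof of Proposition \ref{pr:shape}}\label{app:shape}
Put $d_N=1-\alpha_N+\alpha_Nc_{\rho_N}$. The martingale property and a change of variables give
\[
E\int\psi_{nN}\log\psi_{nN}-E\int\psi_{n,N-1}\log\psi_{n,N-1}=\iint d_N\log d_N .
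\]
Jensen's inequality gives $\iint\log d_N\le0$. Also $\log(1+x)\le x^\vartheta/\vartheta$ and $c_{\rho_N}\{\Phi(z),v\}\le e^{z^2/2}/\sigma_N$. Hence
\[
\iint d_N\log d_N\le\alpha_N\iint c_{\rho_N}\log(1+\alpha_Nc_{\rho_N})\le\frac{\alpha_N(\alpha_N/\sigma_N)^\vartheta}{\vartheta(1-\vartheta)^{1/2}} .
\]
This is summable in $N$, so $(\psi_{nN})_N$ is uniformly integrable on the product of $(0,1)$ and the probability space. Thus $E\int\psi_{n\infty}=1$, and Fatou's lemma forces $\int\psi_{n\infty}=1$ almost surely. By Scheff\'e's lemma, $\psi_{n\infty}$ is the density of $\Psi_{n\infty}$. Pinsker's inequality gives (\ref{eq:L1}).

Let $W_n=n^{1/2}(\Psi_{n\infty}-\mathrm{id})$. For uniform $V$, the covariance of $H_\rho(u,V)$ and $H_\rho(v,V)$ is $C_{\rho^2}(u,v)-uv$, which is continuous in $(\rho,u,v)$ up to $\rho=1$. Doob's inequality gives $\sup_N|\Psi_{nN}(u)-u|\to0$ in probability, and $n\sum_{N>n}\alpha_N^2\to a^2$. The finite-dimensional distributions therefore converge, by (P3).

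For tightness, let $v-u=\delta\ge1/n$ and $x_N=\Psi_{nN}(v)-\Psi_{nN}(u)$. The increment of $x_N$ is $\alpha_N(D-x_{N-1})$, where $D\in[0,1]$ has conditional mean $x_{N-1}$. The second and fourth conditional moments of $D-x_{N-1}$ are thus at most $x_{N-1}$. It follows that $Ex_N^2\le\delta^2+C\delta/n\lesssim\delta^2$, and (P2) gives
\[
E\{W_n(v)-W_n(u)\}^4\lesssim\delta^2+\delta/n\lesssim\delta^2 .
\]
By Kolmogorov's criterion, the linear interpolants of $W_n$ on the grid of mesh $1/n$ are tight in $C[0,1]$. Since $\Psi_{n\infty}$ is monotone, $W_n$ differs from its interpolant by at most $n^{-1/2}$ plus its largest absolute increment between neighbouring grid points. This tends to zero in probability. \qed

\section{Proofs of Lemma \ref{lem:tail} and Theorem \ref{th:cons}}\label{app:cons}

\subsection{Tail bound}
By symmetry, it suffices to treat $P_m(y)\le1/2$ and to prove the bound with $u=P^*(y)\ge m^{\eta-1}$ in place of $t(y)$. Call $k\in(m/2,m]$ a hit if $Y_k\le y$. Apply Chernoff's bound at dyadic values of $u$, and then the Borel--Cantelli lemma. Almost surely for all large $m$, there are at least $mu/8$ hits, simultaneously for all such $y$.

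Put $b=(1-\rho)/\sigma\in(0,1)$, so that $b^2=1-2g$. If $w=\Phi(z)$, then $H(w,w)=\Phi(bz)$. Since $\phi/\Phi$ is decreasing, $H(w,w)/w^b$ is nonincreasing on $(0,1/2]$. For a constant $D\ge1$ to be chosen, define $r\ge0$ by $e^{gr^2}=D/u$, and put $w_*=\Phi(-r)$. The Mills ratio bounds give $H(w_*,w_*)/w_*\gtrsim D/u$.

For $\lfloor m/2\rfloor\le k\le m$, define
\[
\varpi_k=\prod_{m/2<j\le k}(1-\alpha_j)\gtrsim1,\qquad x_k=\frac{P_k(y)}{w_*\varpi_k}.
\]
The sequence $x_k$ is nondecreasing. Suppose $x_m\le1$, so that $P_k(y)\le w_*$ throughout. As $H$ decreases in its second argument, each hit gives
\[
x_k\ge x_{k-1}+\vartheta x_{k-1}^b,\qquad\vartheta=D/(Cmu),
\]
where $C$ does not depend on $D$ or $\eta$. In terms of $\xi_k=x_k^{1-b}/\vartheta$, this says $\xi_k\ge\xi_{k-1}^b(1+\xi_{k-1})^{1-b}$. So a hit always gives $\xi_k\ge\xi_{k-1}^b$, and it gives $\xi_k-\xi_{k-1}\gtrsim1$ once $\xi_{k-1}\ge1/2$.

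The data processing inequality yields $u\log\{1/P_0(y)\}\le\KL(p^*,p_0)+\log2$. Together with $P_k\gtrsim k^{-a}P_0$, this shows that $\xi_{\lfloor m/2\rfloor}\ge e^{-Cm}$ for large $m$. Hence $O(\log m)$ hits bring $\xi_k$ up to $1/2$. At least $mu/16$ hits remain, so $\xi_m\gtrsim mu$, that is, $x_m^{1-b}\gtrsim D$. For large $D$ this contradicts $x_m\le1$. Therefore $P_m(y)\gtrsim w_*$, and (\ref{eq:shift}) proves the lemma. \qed

\subsection{Consistency}
Let $\mu_k$ be the image of $P^*$ under $P_k$. Let $\mu_k^\circ$ be its restriction to the set where $\exp\{g\Phi^{-1}(w)^2\}\le k^{1/4}$, and let $\epsilon_k$ be the mass removed. Lemma \ref{lem:tail} gives $\epsilon_k=O(k^{-1/4})$ almost surely. We have the identity
\begin{equation}\label{eq:c}
c\{\Phi(z),\Phi(z')\}=\frac1\sigma\exp\left\{\frac{g(z^2+z'^2)}2-\frac{\rho(z-z')^2}{2\sigma^2}\right\},
\end{equation}
so $c\le k^{1/4}/\sigma$ on the support of $\mu_k^\circ\times\mu_k^\circ$.

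Put $Q_k=\KL(p^*,p_k)$. On that support, use $\log(1+x)\ge x-Cx^2$ for $x\ge-\sup_j\alpha_j$. Elsewhere, use $c\ge0$. This gives
\begin{align*}
E(Q_{k+1}\mid\F_k)&=Q_k-\iint\log\{1+\alpha_{k+1}(c-1)\}\,d\mu_k\,d\mu_k\\
&\le Q_k-\alpha_{k+1}D_k+Ck^{-3/2}+C\epsilon_k/k,
\end{align*}
where, by (\ref{eq:mehler}),
\[
D_k=\iint(c-1)\,d\mu_k^\circ\,d\mu_k^\circ=\sum_{i\ge1}\rho^i\left(\int h_i\,d\mu_k^\circ\right)^2\ge0 .
\]
By (P1), $\sum\alpha_{k+1}D_k<\infty$ almost surely.

Suppose $D_k\to0$ along a subsequence. Then all moments of $\Phi^{-1}$ under $\mu_k^\circ$ tend to those of the standard normal law, so $\mu_k$ tends weakly to the uniform law. Hence $\|P_k-P^*\|_\infty=\sup_w|\mu_k((0,w])-w|\to0$ along that subsequence. It follows that, for each $\delta>0$,
\[
\sum_k\alpha_{k+1}\one(\|P_k-P^*\|_\infty\ge\delta)<\infty .
\]
Since $\sum\alpha_k=\infty$, the error is below $\delta$ infinitely often. Since $\|P_{k+1}-P_k\|_\infty\le\alpha_{k+1}$, each late passage from below $\delta$ to above $2\delta$ adds at least $\delta/2$ to the last sum. There are only finitely many such passages, so $\|P_k-P^*\|_\infty\to0$. The remaining statements follow from Proposition \ref{pr:shape}. \qed

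\section{Proof of Proposition \ref{pr:slow}}\label{app:slow}
Let $D_r$ be the complex disc of radius $r$ about $P^*(y_0)$. Choose $r$ so that $\Phi^{-1}$ extends to a bounded holomorphic function on $D_{4r}$. On any horizontal strip, $\Phi$ is bounded, and so are the integrals of $|\phi|$ along horizontal lines. Hence $H(w,v)$ and $\int_0^1|\partial_vH(w,v)|\,dv$ are bounded uniformly for $w\in D_{4r}$. Integration by parts shows that
\[
B_k(w)=\int H\{w,P_k(y)\}\,dP^*(y)-w=\int H\{w,P_k(y)\}\,d(P^*-P_k)(y)
\]
satisfies $|B_k|\lesssim\|P_k-P^*\|_\infty$ on $D_{4r}$.

The functions $\xi_k(w)=H\{w,P_{k-1}(Y_k)\}-w-B_{k-1}(w)$ are bounded martingale differences in the Hilbert space of square-integrable holomorphic functions on $D_{4r}$. Their tail sums $T_k=\sum_{j>k}\alpha_j\xi_j$ satisfy $E\|T_k\|^2\lesssim1/k$. Almost surely, $\|T_k\|\to0$ and $\sum\alpha_k\|T_k\|<\infty$. By Cauchy's estimates, $|T_k|+|T_k'|\lesssim\|T_k\|$ on $D_{3r}$.

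Starting from $w_m\in D_r$, iterate $w_k=(1-\alpha_k)w_{k-1}+\alpha_kH\{w_{k-1},P_{k-1}(Y_k)\}$. For large $m$, as long as $w_{k-1}\in D_{2r}$,
\begin{align*}
|w_k+T_k(w_k)-w_{k-1}-T_{k-1}(w_{k-1})|&=|\alpha_kB_{k-1}(w_{k-1})+T_k(w_k)-T_k(w_{k-1})|\\
&\lesssim\alpha_k\left(\|P_{k-1}-P^*\|_\infty+\|T_k\|\right).
\end{align*}
Suppose the series in the proposition converges with positive probability, and fix a typical data sequence on which it does. The right side above is then summable. For large $m$, all orbits from $D_r$ stay in $D_{2r}$ and converge uniformly. Their limit $\Lambda(w_m)$ is thus holomorphic in $w_m$. By Theorem \ref{th:cons}, we may also assume $P_m(y_0)\in D_r$, and then $P^*=\Lambda\circ P_m$ near $y_0$. But $P_m\circ P_0^{-1}$ is a finite composition of real analytic maps. So $P^*\circ P_0^{-1}$ is analytic at $P_0(y_0)$, a contradiction. \qed

\section{Proof of Proposition \ref{pr:lin}}\label{app:lin}
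We compare $P_k$ with a noise-free recursion in a transport distance, in the spirit of Dobrushin (1979). That method needs a Lipschitz interaction, which we do not have. Lemma \ref{lem:diss} takes its place.

\subsection{Setup}
Let $\gamma_0=\rho^2/\{(1+\rho)(2-\rho)\}$. Then $\gamma_0<g$, and
\[
2g-\gamma_0=\frac{\rho(4-3\rho)}{(1+\rho)(2-\rho)} .
\]
This exceeds $1/2$ if $\rho>2/5$, and is at least $5\rho/4$ if $\rho\le2/5$. We can therefore fix $\gamma\in(\gamma_0,g)$ and $\eta\in(0,1/20)$ such that
\begin{equation}\label{eq:gamma}
2g-\gamma>1/2+\eta\ \text{ if }\rho>2/5,\qquad 2g-\gamma>6\rho/5\ \text{ if }\rho\le2/5 .
\end{equation}
Also fix $0<\delta<\min\{\rho/(2\sigma^2),(g-\gamma)/2,g\eta\}$. Constants in this appendix may depend on these choices and on $R$.

Write $w=\Phi(z)$ and $v=\Phi(z')$, and let $c$ stand for $c(w,v)$. Define
\[
\omega(z)=e^{\gamma z^2/2},\qquad S(w)=\int_0^z\omega,\qquad q(z,z')=\frac{H(w,v)-w}{\phi(z)} .
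\]
In the coordinates $s=S(w)$ and $s'=S(v)$, the direction of the update is $F(s,s')=\omega(z)q(z,z')$. Differentiation gives
\begin{equation}\label{eq:deriv}
\partial_sF=c-1+(1+\gamma)zq,\qquad\partial_{s'}F=-\rho\,c\,\omega(z)/\omega(z') .
\end{equation}

With $x=(z-\rho z')/\sigma$, we have $c=\phi(x)/\{\sigma\phi(z)\}$ and
\begin{equation}\label{eq:mills}
q=\mathcal M(z)-\Phi(-x)/\phi(z)=\mathcal M(z)-\sigma c\,\mathcal M(x).
\end{equation}
Using this for $z\ge0$, together with $q(-z,-z')=-q(z,z')$, we get
\[
|q|\lesssim1+\exp\{z^2/2-(|z|-\rho|z'|)_+^2/(2\sigma^2)\}.
\]
For $\lambda\in(0,1]$, maximizing $(1-\lambda)z^2-(|z|-\rho|z'|)_+^2/\sigma^2$ over $z$ then gives
\begin{equation}\label{eq:q}
|q(z,z')|\lesssim\exp\{\lambda z^2/2+\chi(\lambda)z'^2/2\},\qquad\chi(\lambda)=\frac{(1-\lambda)\rho^2}{\rho^2+\lambda\sigma^2}.
\end{equation}
The function $\chi$ is strictly decreasing, with $\chi(g)=g$ and $\chi(1)=0$.

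\subsection{One-sided Lipschitz bound}
\begin{lemma}\label{lem:diss}
Let $\mu$ be a measure on $\R$ of mass at most one, with $\mu(|z'|\ge r)\le A'e^{-gr^2}$ for all $r\ge0$. Define
\[
\Lambda_1(z)=\int\{c-1+(1+\gamma)zq\}\,\mu(dz'),\qquad\Lambda_2(z)=\rho\int c\,\frac{\omega(z')}{\omega(z)}\,\mu(dz').
\]
Then $\Lambda_1(z)+\Lambda_2(z)\le C$ and $\Lambda_2(z)\le Ce^{(g-\gamma-\delta)z^2/2}$ for all $z$, where $C$ depends on $\mu$ only through $A'$.
\end{lemma}

\begin{proof}
For $0\le\lambda<g$ and $r\ge0$, the tail assumption gives
\begin{equation}\label{eq:tailint}
\int_{|z'|\ge r}e^{\lambda z'^2}\mu(dz')\lesssim e^{-(g-\lambda)r^2}.
\end{equation}
By (\ref{eq:c}) and $z^2/2\le z'^2+(z-z')^2$, we have $c\lesssim\exp\{(g-\delta)z^2/2+(g/2+\delta)z'^2\}$. Since $(g+\gamma)/2+\delta<g$, the bound on $\Lambda_2$ follows.

For the first bound, take $z\ge0$ by symmetry. By (\ref{eq:mills}), the integrand of $\Lambda_1+\Lambda_2$ is at most $\gamma+c\,\Gamma$, where
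\[
\Gamma=1+\rho\,\omega(z')/\omega(z)-(1+\gamma)\sigma z\mathcal M(x).
\]
We have $(1+\gamma_0)\sigma^2=1-\rho^2/(2-\rho)$. As $\gamma>\gamma_0$, we can fix $0<\tau<\rho/(2-\rho)$ with $(1+\gamma)\sigma^2>1-\rho\tau$. We bound $\int c\,\Gamma\,d\mu$ from above on three regions.

\emph{Region $|z'|\ge z$.} Here (\ref{eq:c}) gives $c\,\Gamma\le Ce^{(g-\gamma)z^2/2}e^{(g+\gamma)z'^2/2}$. The integral of this bound is at most a constant, by (\ref{eq:tailint}) with $r=z$.

\emph{Region $\tau z\le z'<z$.} This contributes at most a constant for bounded $z$. We claim that $\Gamma<0$ for large $z$. Put $l=z'/z$. Then $\sigma z\mathcal M(x)\to\sigma^2/(1-\rho l)$ as $z\to\infty$, uniformly in $l\in[\tau,1]$. The function $1+\rho-(1+\gamma)\sigma^2/(1-\rho l)$ equals $-\gamma(1+\rho)$ at $l=1$. So the claim holds for $l\in[l_0,1]$, for some $l_0\in(\tau,1)$. On $[\tau,l_0]$, the ratio $\omega(z')/\omega(z)$ tends to zero uniformly. There $\Gamma\le1-(1+\gamma)\sigma^2/(1-\rho\tau)+o(1)$, which is negative for large $z$.

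\emph{Region $-z<z'<\tau z$.} Here $\Gamma\le2$. If $z'\le0$, then $c\le1/\sigma$. If $z'>0$, then
\[
\sigma c=\exp\left\{\frac{z'^2}2-\frac{(\rho z-z')^2}{2\sigma^2}\right\}\le\exp\left[\frac{z'^2}2\left\{1-\frac{(\rho/\tau-1)^2}{\sigma^2}\right\}\right].
\]
Now $\rho/\tau-1>1-\rho$ and $(1-\rho)^2/\sigma^2=1-2g$. The coefficient of $z'^2$ is therefore less than $g$, and (\ref{eq:tailint}) applies.
\end{proof}

\subsection{Stability}
Let $I=\{y:t(y)\ge n^{\eta-1}\}$. Put $G_m=P_m$, and for $m<k\le n$ and $y\in\R$ define
\[
G_k(y)=G_{k-1}(y)+\alpha_k\int_I\left[H\{G_{k-1}(y),G_{k-1}(y')\}-G_{k-1}(y)\right]dP^*(y').
\]
Each $G_k$ is an $\F_m$-measurable, continuous, strictly increasing distribution function. Let $\Omega\in\F_m$ be the event that the inequality of Lemma \ref{lem:tail} holds for all $y\in I$. That lemma, applied with $\eta/2$, gives $\pr(\Omega)\to1$. Put
\[
d_k(y)=S\{P_k(y)\}-S\{G_k(y)\},\qquad\|d_k\|=\int_I|d_k|\,dP^* .
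\]

\begin{lemma}\label{lem:stab}
We have $\max_{m\le k\le n}E(\|d_k\|\one_\Omega)\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}
Work on $\Omega$, and write $E_{k-1}$ for expectation given $\F_{k-1}$.

\emph{Step 1: moment bounds.} In both recursions, a step multiplies each of $w$ and $1-w$ by at least $1-\alpha_k$. By (\ref{eq:shift}), for $y\in I$ and $m\le k\le n$, every $\Phi(z)$ lying between $P_k(y)$ and $G_k(y)$ satisfies
\begin{equation}\label{eq:adm}
e^{gz^2}\lesssim1/t(y).
\end{equation}
If a map $y\mapsto z(y)$ satisfies (\ref{eq:adm}), then the image $\mu$ of $P^*|_I$ under it satisfies the hypothesis of Lemma \ref{lem:diss}.

Put $\lambda=g+\delta/3$ and $\zeta=(g+\gamma+2\delta/3)/(2g)<1$. Since $\chi(\lambda)<g$ and $(1-\eta)\lambda\le g$, the bounds (\ref{eq:q}), (\ref{eq:tailint}) and (\ref{eq:adm}) give, for $y\in I$,
\begin{equation}\label{eq:mom}
\int q^2\,\mu(dz')\lesssim e^{\lambda z^2},\qquad(1+|z|)\omega(z)e^{\lambda z^2/2}\lesssim t(y)^{-\zeta},\qquad e^{\lambda z^2/2}\lesssim n^{1/2}.
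\end{equation}

Next, $|S|\lesssim\omega$, $S'=\omega/\phi$ and $S''=(1+\gamma)z\omega/\phi^2$. Consider one step $w^+=w+\alpha_k\phi(z)\bar q$ of either recursion, so that $\bar q$ is $q$ or $\int q\,d\mu$. By (\ref{eq:shift}), the squared normal score of any point between $w$ and $w^+$ is at most $z^2+C$. Hence
\begin{align}
|S(w^+)-S(w)|&\lesssim\omega(z)\min(1,|\bar q|/n),\label{eq:T1}\\
|S(w^+)-S(w)-\alpha_k\omega(z)\bar q|&\lesssim n^{-2}(1+|z|)\omega(z)\bar q^2 .\label{eq:T2}
\end{align}

\emph{Step 2: remainders.} Let $s=S\circ P_{k-1}$ and $\tilde s=S\circ G_{k-1}$. Write $d_k=d_{k-1}+x_k+r_k$, where
\[
x_k(y)=\alpha_k\left[F\{s(y),s(Y_k)\}\one(Y_k\in I)-\int_IF\{\tilde s(y),\tilde s(y')\}\,dP^*(y')\right].
\]
By (\ref{eq:mom}), $E_{k-1}x_k(y)^2\lesssim n^{-2}t(y)^{-2\zeta}$. We claim that
\begin{equation}\label{eq:r}
E_{k-1}\int_I|r_k|\,dP^*\lesssim n^{-3/2}.
\end{equation}
By (\ref{eq:mom}) and (\ref{eq:T2}), the Taylor remainder of $G_k$, and that of $P_k$ on $\{Y_k\in I\}$, have conditional absolute mean at most $Cn^{-3/2}t(y)^{-\zeta}$. The function $t^{-\zeta}$ is $P^*$-integrable. It remains to bound the whole increment of $S\circ P_k$ on $\{Y_k\notin I\}$, for which we use (\ref{eq:T1}).

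If $\rho>2/5$, then (\ref{eq:q}) with exponent $1$ gives $\min(1,|q|/n)\lesssim(e^{z^2/2}/n)^{1/2+\eta}$. By (\ref{eq:gamma}) and (\ref{eq:tailint}), the contribution to (\ref{eq:r}) is at most a constant times
\[
n^{\eta-1}\,n^{-1/2-\eta}\int e^{(\gamma+1/2+\eta)z^2/2}\mu(dz)\lesssim n^{-3/2}.
\]

If $\rho\le2/5$, use (\ref{eq:q}) with exponent $6\rho/5$. Then $\chi=\chi(6\rho/5)=l/(6+l)$, where $l=\rho(5-6\rho)\le25/24$. So $\chi\le25/169$. As $p^*/p_0$ is bounded and $a\le2$, the normal score $z'$ of $P_{k-1}(y')$ satisfies $e^{z'^2/2}\lesssim n^2/t(y')$. The contribution is now at most a constant times
\[
n^{-1}\int e^{(\gamma+6\rho/5)z^2/2}\mu(dz)\int_0^{n^{\eta-1}}(n^2/t)^\chi\,dt\lesssim n^{-2+3\chi+\eta}\le n^{-3/2}.
\]
This proves (\ref{eq:r}).

\emph{Step 3: drift.} Put $\varepsilon(y)=n^{-1/2}t(y)^{-\zeta}$ and $L_k=(d_k^2+\varepsilon^2)^{1/2}$. Abbreviate $d=d_{k-1}$ and $L=L_{k-1}$. The map $x\mapsto(x^2+\varepsilon^2)^{1/2}$ is $1$-Lipschitz, with second derivative at most $1/\varepsilon$. Therefore
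\begin{equation}\label{eq:L}
L_k\le L+(d/L)x_k+x_k^2/(2\varepsilon)+|r_k| .
\end{equation}
By Step 2, the integrals over $I$ of the last two terms have conditional mean $O(n^{-3/2})$.

For the linear term, express $E_{k-1}x_k$ as the integral of a derivative along the segment $\tilde s+l(s-\tilde s)$, $0\le l\le1$. Every point of this segment satisfies (\ref{eq:adm}). Use (\ref{eq:deriv}) and $|d/L|\le1$, and interchange $y$ and $y'$ in the term containing $\partial_{s'}F$. This gives
\[
\int_I\frac dL\,E_{k-1}x_k\,dP^*\le\alpha_k\int_0^1\!\!\int_I\left(\Lambda_1\frac{d^2}L+\Lambda_2|d|\right)dP^*\,dl,
\]
where $\Lambda_1$ and $\Lambda_2$ are computed at the point $l$ of the segment. Since $|d|-d^2/L\le\varepsilon$, Lemma \ref{lem:diss} bounds the integrand by
\[
(\Lambda_1+\Lambda_2)d^2/L+\Lambda_2\varepsilon\le CL+Cn^{-1/2}\,t^{-1+\delta/(6g)} .
\]
The last power of $t$ is integrable. Inserting these bounds in (\ref{eq:L}) yields
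\[
E_{k-1}\int_IL_k\,dP^*\le(1+C/n)\int_IL_{k-1}\,dP^*+Cn^{-3/2}.
\]
Finally, $\int_IL_m\,dP^*\lesssim n^{-1/2}$ and $|d_k|\le L_k$, so iteration proves the lemma.
\end{proof}

\subsection{Linearization}
Let $K_0(w,v)=H(w,v)-w$ and $K_1(w,v)=c(w,v)-1$. For $j\in\{0,1\}$ and $w$ in a compact subset of $(0,1)$, the functions $K_j$, $\partial_wK_j$ and $\partial_{z'}K_j$ are continuous and bounded. The bound on $\partial_{z'}K_0$ holds for all $w$. Also
\[
\int_0^1K_j\,dv=\int_0^1\partial_wK_j\,dv=0,\qquad\int_0^1|\partial_vK_0|\,dv=1,\qquad\int_0^1|\partial_vK_1|\,dv<\infty .
\]

Put $Z^0_k=\sum_ie_iX_{ik}$ and $Z^1_k=\sum_ih_iX_{ik}$. These series converge absolutely, by Cram\'er's bound $|h_i\{\Phi(z)\}|\lesssim e^{z^2/4}$. Integration by parts gives $\int\partial_vK_j(u,v)e_i(v)\,dv=-\int K_j(u,v)h_i(v)\,dv$. With (\ref{eq:mehler}) and (\ref{eq:X}), this shows that
\begin{equation}\label{eq:Z}
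Z^j_k(u)=\sum_{l=m+1}^k\alpha_l\left\{K_j(u,U_l)+\int_0^1\partial_vK_j(u,v)Z^0_{l-1}(v)\,dv\right\}.
\end{equation}
The $X_{ik}$ are uncorrelated across $i$, and $\sum_ie_i(u)^2=u(1-u)$. Hence
\begin{equation}\label{eq:Zvar}
EZ^0_k(u)^2\lesssim u(1-u)/n .
\end{equation}

The nonlinear counterpart of (\ref{eq:Z}) is
\[
\Xi^j_k(y)=\sum_{l=m+1}^k\alpha_l\left[K_j\{P_{l-1}(y),P_{l-1}(Y_l)\}-\mathcal K_j(G_{l-1})(y)\right],
\]
where $\mathcal K_j(G)(y)=\int_IK_j\{G(y),G(y')\}\,dP^*(y')$. Note that $\Xi^0_k=P_k-G_k$.

By Theorem \ref{th:cons}, there are constants $\tau_n\to0$ such that the events
\[
\Omega_k=\Omega\cap\left\{\max_{m\le l\le k}\|P_l-P^*\|_\infty\le\tau_n\right\}\in\F_k
\]
satisfy $\pr(\Omega_n)\to1$. Integration by parts gives $|\mathcal K_0(G)|\le\|G-P^*\|_\infty+2n^{\eta-1}$. So on $\Omega_m$ we also have $\max_k\|G_k-P^*\|_\infty\lesssim\tau_n+n^{\eta-1}$.

Fix a small $\iota\in(0,1/4)$, and put
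\[
J=\{y:t(y)\ge\iota\},\qquad\epsilon_\iota=\iota^{1/2}+1/\omega\{\Phi^{-1}(2\iota)\}.
\]
Then $\epsilon_\iota\to0$ as $\iota\to0$. Write $u=P^*(y)$ and $u'=P^*(y')$. For $j=0$, the estimates below are uniform in $y\in J$. For $j=1$, the point $y$ is fixed first and $\iota<t(y)$. Constants do not depend on $\iota$. The $o(1)$ terms are deterministic and uniform in $k$, but may depend on $\iota$.

\emph{Drift.} On $\Omega_k$,
\begin{multline}\label{eq:drift}
\left|\mathcal K_j(P_k)(y)-\mathcal K_j(G_k)(y)-\int_J\partial_vK_j(u,u')\,\Xi^0_k(y')\,dP^*(y')\right|\\
\le o(1)|\Xi^0_k(y)|+\{C\epsilon_\iota+o(1)\}\|d_k\| .
\end{multline}
To see this, change the two arguments of $K_j$ in turn. Changing the first gives $\Xi^0_k(y)\int_I\partial_wK_j\{w,P_k(y')\}\,dP^*(y')$ for an intermediate $w$. This integral tends uniformly to $\int\partial_wK_j\,dv=0$. For the second argument and $y'\in J$, use the uniform continuity of $\partial_vK_j$ on compact sets and the bound $|\Xi^0_k|\le|d_k|$. For $y'\in I\setminus J$, both $P_k(y')$ and $G_k(y')$ are within $2\iota$ of the same endpoint. Their normal scores then differ by at most $\epsilon_\iota|d_k(y')|$, and we use the bound on $\partial_{z'}K_j$.

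\emph{Noise.} On $\Omega_{l-1}$, the variable
\[
K_j\{P_{l-1}(y),P_{l-1}(Y_l)\}-\mathcal K_j(P_{l-1})(y)-K_j(u,U_l)
\]
has conditional mean $O(n^{\eta-1})=o(n^{-1/2})$. Its conditional second moment is $o(1)$, because $K_j$ is bounded and continuous with $\int K_j\,dv=0$. The sum of these variables with weights $\alpha_l\one_{\Omega_{l-1}}$ is therefore $o(n^{-1/2})$ in $L_1$.

\emph{Conclusion.} Put $D_k=n^{1/2}\sup_{y\in J}E\{|\Xi^0_k(y)-Z^0_k(u)|\one_{\Omega_k}\}$. Subtract (\ref{eq:Z}) from $\Xi^j_k$, and apply the noise bound, (\ref{eq:drift}) and Lemma \ref{lem:stab}. Use (\ref{eq:Zvar}) for the part of the integral in (\ref{eq:Z}) outside $[\iota,1-\iota]$, and also to get $E\{|\Xi^0_k(y)|\one_{\Omega_k}\}\le(D_k+C)n^{-1/2}$. The result is
\begin{equation}\label{eq:gron}
n^{1/2}E\left\{|\Xi^j_k(y)-Z^j_k(u)|\one_{\Omega_k}\right\}\le C\epsilon_\iota+o(1)+\{C+o(1)\}\sum_{l=m+1}^k\alpha_lD_{l-1}.
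\end{equation}
Taking $j=0$ and applying Gronwall's inequality gives $\limsup_n\max_kD_k\le C\epsilon_\iota$. Substitute this in (\ref{eq:gron}) and let $\iota\to0$. The left side at $k=n$ then tends to zero for both values of $j$. For $j=0$ it does so uniformly on compact subsets of $\Y$. This proves the first expansion and its integrated form.

Finally, on $\Omega_n$ the density recursion and the boundedness of $K_1$ give
\[
\log p_n(y)=\log p_m(y)+\sum_{l=m+1}^n\alpha_l\mathcal K_1(G_{l-1})(y)+\Xi^1_n(y)+O(1/n).
\]
The first two terms are $\F_m$-measurable, and we take their sum as $\widetilde G_n(y)$. \qed

\section{Proof of Theorem \ref{th:bvm}}\label{app:bvm}

\subsection{Mass of small intervals}
H\"older's inequality gives $P_0(B)\gtrsim P^*(B)^{1+1/\epsilon}$ for every Borel set $B$. Hence
\begin{equation}\label{eq:poly}
P_k(B)\gtrsim k^{-a}P^*(B)^{1+1/\epsilon}.
\end{equation}
Almost surely, $t(Y_k)\ge k^{-2}$ for all large $k$. By (\ref{eq:poly}), the normal score $z_k'=\Phi^{-1}\{P_{k-1}(Y_k)\}$ is then $O\{(\log k)^{1/2}\}$. As $(1-\rho_k)/\sigma_k\le\sigma_k$, it follows that
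\begin{equation}\label{eq:local}
H_{\rho_k}\{\Phi(z),P_{k-1}(Y_k)\}=\Phi\{(z-z_k')/\sigma_k+o(1)\},
\end{equation}
where the $o(1)$ term does not depend on $z$.

Fix $\kappa'\in(1/2,\kappa)$ and put $\delta_m=1/\lceil m^{\kappa'}\rceil$. Call the intervals $\{y:j\delta_m<P^*(y)<(j+1)\delta_m\}$, $0\le j<1/\delta_m$, the cells of level $m$. We claim that, almost surely for all large $m$,
\begin{equation}\label{eq:cell}
P_m(B)\gtrsim\delta_m\quad\text{for every cell $B$ of level $m$.}
\end{equation}
By Chernoff's bound and the Borel--Cantelli lemma, eventually every cell contains at least $m\delta_m/4$ of the $Y_k$ with $m/2<k\le m$. With $\varpi_k$ as in Appendix \ref{app:cons}, the sequence $x_k=P_k(B)/\varpi_k$ is nondecreasing.

Suppose $Y_k\in B$. By (\ref{eq:local}) and $(\Phi^{-1})'\ge1$, the increment of $H_{\rho_k}$ across $B$ is the standard normal probability of an interval of length at least $P_{k-1}(B)/\sigma_k$ which meets $[-1,1]$. Therefore
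\[
x_k-x_{k-1}\gtrsim m^{-1}\min(1,m^\kappa x_{k-1}).
\]
By (\ref{eq:poly}), the initial value is at least $m^{-C}$. While the sequence is below $m^{-\kappa}$, each visit to $B$ multiplies it by at least $1+m^{\kappa-1}/C$. Half of the visits would multiply it by at least $\exp(m^{\kappa-\kappa'}/C)$, so they suffice to reach $m^{-\kappa}$. Each remaining visit adds at least $1/(Cm)$. This proves (\ref{eq:cell}).

\subsection{Reduction to a weighted empirical process}
If $|P^*(y)-U_k|\ge2\delta_{k-1}$, then a cell of level $k-1$ lies between $y$ and $Y_k$. Put $z=\Phi^{-1}\{P_{k-1}(y)\}$. By (\ref{eq:cell}), the argument of $\Phi$ on the right of (\ref{eq:local}) has the sign of $y-Y_k$ and modulus at least $k^{\kappa-\kappa'}/C$. Thus, almost surely, for all large $k$ and all $y$,
\begin{equation}\label{eq:ind}
\left|H_{\rho_k}\{P_{k-1}(y),P_{k-1}(Y_k)\}-\one(Y_k\le y)\right|\le\one\{|P^*(y)-U_k|<2\delta_{k-1}\}+k^{-1}.
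\end{equation}

Unrolling (\ref{eq:rec}) gives
\[
P_n(y)=w_{n0}P_0(y)+\sum_{k=1}^nw_{nk}H_{\rho_k}\{P_{k-1}(y),P_{k-1}(Y_k)\}.
\]
The weights are deterministic and sum to one, with $w_{n0}=O(n^{-a})$ and $w_{nk}=ak^{a-1}n^{-a}\{1+O(1/k)\}$.

Apply Chernoff's bound on a grid of mesh $2^{-i\kappa'}$, and then the Borel--Cantelli lemma. Almost surely, the sum of the right side of (\ref{eq:ind}) over $2^i<k\le2^{i+1}$ is $O(2^{i(1-\kappa')})$, uniformly in $y$. Summing over these blocks gives, almost surely,
\begin{equation}\label{eq:wemp}
\sup_y\left|P_n(y)-\sum_{k=1}^nw_{nk}\one(Y_k\le y)\right|=O\left(n^{-\min(a,\kappa')}\log n\right)=o(n^{-1/2}).
\end{equation}

We have $n\sum_kw_{nk}^2\to a^2/(2a-1)$ and $\max_kw_{nk}=o(n^{-1/2})$. So (P4) and (\ref{eq:wemp}) give the first limit in (i). Hoeffding's inequality, the Borel--Cantelli lemma and (\ref{eq:wemp}) give $P_n(y)\to P^*(y)$ almost surely for each $y$. This convergence is uniform because $P^*$ is continuous. Proposition \ref{pr:shape} now gives the second limit in (i), as well as absolute continuity.

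By the second limit, the pointwise interval has endpoints $P_n(y)\pm az_\beta[P^*(y)\{1-P^*(y)\}/n]^{1/2}+o(n^{-1/2})$, and the band has radius $\{ak_\beta+o(1)\}n^{-1/2}$. The first limit then gives (ii). If $a=1$, then $\sum_{k=1}^n|w_{nk}-1/n|=O(n^{-1}\log n)$, so (\ref{eq:wemp}) and (i) give (iii). \qed

\end{document}
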